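\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\Qn}{\mathcal{Q}_n}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{On analytic subordination for finite free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a subordination principle for finite free convolutions. If $p$ and $q$ are monic polynomials of degree $n$ with real zeros, then $p\boxplus_n q=p\circ\omega$ for a unique normalized conformal map $\omega$ of the upper half plane into itself, and we determine the image of $\omega$. The corresponding statement for Cauchy transforms is shown to be false. As an application, every critical value of $p$ grows in modulus under convolution. We also prove that convolution preserves the subordination order, and deduce sharp entropy power inequalities for the smallest and the largest critical value. A parallel subordination theorem holds for the multiplicative convolution. Finally, letting $n$ tend to infinity, we show that the logarithmic potential of a measure increases at every quantile under free convolution.
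\end{abstract}
\maketitle

\section{Introduction}

For $n\geq2$, let $\Pn$ be the set of monic polynomials of degree $n$ with only real zeros. Given $p,q\in\Pn$, their finite free additive convolution $p\boxplus_nq$ is the expected characteristic polynomial of $A+UBU^*$. Here $A$ and $B$ are Hermitian matrices with characteristic polynomials $p$ and $q$, and $U$ is a Haar unitary matrix. The multiplicative convolution $p\boxtimes_nq$ is defined in the same way from $AUBU^*$. These operations go back to Walsh \cite{Walsh} and Szeg\H{o} \cite{Szego}. Marcus, Spielman and Srivastava \cite{MSS} recognized them as finite versions of the free convolutions $\boxplus$ and $\boxtimes$.

Most of the basic objects of free probability now have finite counterparts. There are finite $R$- and $S$-transforms \cite{Marcus,AF,AFPU} and finite free cumulants \cite{AP}. Garza-Vargas, Srivastava and Stier \cite{GSS} proved finite versions of the Stam and entropy power inequalities. The notable exception is analytic subordination. By theorems of Voiculescu \cite{V93} and Biane \cite{Biane}, the Cauchy transforms satisfy $G_{\mu\boxplus\nu}=G_\mu\circ\omega$ for an analytic self-map $\omega$ of the upper half plane $\C^+$, and the regularity theory of free convolution rests on this fact. We know of no subordination theorem in a fixed degree $n$; the regularity results of Fujie \cite{Fujie}, for example, are obtained by other means. The problem considered here is to find such a theorem. To our knowledge it has not been put in the form of a conjecture, and in fact the literal translation is false: if $p$ has simple zeros, the logarithmic derivative of $p\boxplus_nq$ is subordinate to that of $p$ only when $q$ acts as a translation (Proposition \ref{prop:nogo}).

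We show that the function to be subordinated is the polynomial itself. For all $p,q\in\Pn$ there are unique normalized conformal maps $\omega_1,\omega_2$ of $\C^+$ into itself such that
\[
(p\boxplus_nq)(z)=p(\omega_1(z))=q(\omega_2(z)),\qquad z\in\C^+
\]
(Theorem \ref{thm:main}). The image of $\omega_1$ is obtained by removing from $\C^+$ at most $n-1$ arcs issuing from the critical points of $p$. We construct $\omega_1$ by showing that, as the zeros of $q$ are dilated, the convolution obeys a chordal Loewner equation.

Let $h_k(p)$ be the maximum of $|p|$ between the $k$-th and the $(k+1)$-st largest zeros of $p$. Subordination implies that $h_k(p\boxplus_nq)\geq h_k(p)$ for each $k$, and similarly for the modulus of the derivative at the $k$-th zero. Either statement refines, factor by factor, the growth of the discriminant which follows from \cite{GSS}. The first also strengthens the fact that, up to translation, the zeros of $p\boxplus_nq$ majorize those of $p$; see \cite{BB,LR}. We next prove that each $h_k(p\boxplus_nq)$ is a nondecreasing function of the numbers $h_j(p)$ and $h_j(q)$ (Theorem \ref{thm:order}). After normalizing the numbers $h_k^{2/n}$ by their values at the Hermite polynomial, we find that their minimum is superadditive and their maximum is subadditive (Theorem \ref{thm:epi}). The entropy power inequality of \cite{GSS} concerns their geometric mean.

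We also obtain a subordination theorem for $\boxtimes_n$ and polynomials with positive zeros (Theorem \ref{thm:mult}). In the limit $n\to\infty$ the additive theorem gives a subordination relation for free convolution which differs from Voiculescu's, and which leads to a pointwise form of the monotonicity of free entropy (Theorem \ref{thm:free}).

Several ingredients come from earlier work. The description of a real-rooted polynomial by a comb domain, and by its critical values, is classical; see Davis \cite{Davis} and the survey of Eremenko and Yuditskii \cite{EY}. The idea of varying one extremum at a time and appealing to interlacing appears in the work of Bojanov and Rahman \cite{BR} on derivatives of oscillating polynomials, which is the closest precedent for Theorem \ref{thm:order}. The interlacing of the convolutions of $q'$ and of $zq'-nq$ with a fixed polynomial, which drives our Loewner equation, is also used in a proof of the finite free Stam inequality by OpenAI \cite{OAI}.

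Section 2 collects the facts we need on the convolution and on the logarithm of a real-rooted polynomial. The additive convolution is treated in Section 3 and the multiplicative one in Section 4. Section 5 contains the passage to free convolution.

\section{Preliminaries}

\subsection{Finite free additive convolution}
For complex polynomials $f,g$ of degree at most $n$, we set
\[
(f\boxplus_ng)(z)=\frac1{n!}\sum_{j=0}^nf^{(j)}(z)\,g^{(n-j)}(0).
\]
Equivalently, if $f=\widehat f(D)z^n$ with $D=d/dz$, then $f\boxplus_ng=\widehat f(D)g$; see \cite{MSS}. The operation is bilinear, commutative and associative, with unit $z^n$. The map $g\mapsto f\boxplus_ng$ commutes with differentiation and with translations. If $f$ is monic of degree $n$, this map preserves the degree and the leading coefficient of $g$.

For $p\in\Pn$ with zeros $a_1\geq\dots\geq a_n$, we write
\[
m(p)=\frac1n\sum_{j}a_j,\qquad V(p)=\frac1n\sum_j(a_j-m(p))^2,
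\]
and we call $p$ centered if $m(p)=0$. Both $m$ and $V$ are additive under $\boxplus_n$. We use the following form of Walsh's theorem; see \cite{Walsh} and \cite[Theorem 18.1]{Marden}.

\begin{thm}\label{thm:walsh}
Let $p\in\Pn$, and let $g$ be a polynomial of degree at most $n$ with no zeros in $\C^+$. Then $p\boxplus_ng$ has no zeros in $\C^+$. In particular, $\Pn$ is closed under $\boxplus_n$.
\end{thm}

The theorem is usually stated for $\deg g=n$. For smaller degrees, apply it to $g(z)(1-i\epsilon z)^{n-\deg g}$, let $\epsilon\downarrow0$, and use Hurwitz's theorem.

We denote by $\N$ the set of real rational functions $A$ with $A(\infty)=0$ and $\Im A\leq0$ on $\C^+$. These are exactly the finite sums
\[
A(z)=\sum_l\frac{\kappa_l}{z-c_l},\qquad \kappa_l\geq0,\quad c_l\in\R.
\]
We call $\kappa=\sum_l\kappa_l$ the mass of $A$, and note that $|A(z)|\leq\kappa/\Im z$ on $\C^+$.

\begin{lemma}\label{lem:transfer}
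Let $p,f\in\Pn$, and let $u$ be a real polynomial such that $u/f'\in\N$. Then $(p\boxplus_nu)/(p\boxplus_nf)'$ belongs to $\N$ and has the same mass as $u/f'$.
\end{lemma}

\begin{proof}
For $\tau\in\C^+$, the polynomial $u-\tau f'$ has no zeros in $\C^+$. By Theorem \ref{thm:walsh}, neither has $p\boxplus_nu-\tau(p\boxplus_nf)'$. Since $(p\boxplus_nf)'$ has only real zeros, the quotient takes no value in $\C^+$ on $\C^+$. Convolution with $p$ preserves degrees and leading coefficients, so the quotient vanishes at infinity and has the stated mass.
\end{proof}

For real numbers $x_1,\dots,x_n$ and $G(z)=\frac1n\sum_j(z-x_j)^{-1}$, the Cauchy--Schwarz inequality gives $-\Im G(z)\geq|G(z)|^2\,\Im z$. Thus
\begin{equation}\label{eq:laguerre}
\Im\Big(z-\frac1{G(z)}\Big)\leq0,\qquad z\in\C^+.
\end{equation}

\subsection{The logarithm of a real-rooted polynomial}
Let $\mu$ be a positive compactly supported measure on $\R$ of total mass $M>0$. Using the principal branch of the logarithm, we define
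\[
L_\mu(z)=\int_\R\log(z-t)\,d\mu(t),\qquad G_\mu(z)=L_\mu'(z),\qquad z\in\C^+.
\]
Since $\Im G_\mu<0$, for fixed $y>0$ the function $x\mapsto\Im L_\mu(x+iy)$ decreases strictly from $\pi M$ to $0$. For $0<\theta<M$, let $x_\theta(y)$ be the unique point at which it equals $\pi\theta$, and set
\[
\Lambda_\mu(\theta,y)=\Re L_\mu(x_\theta(y)+iy).
\]

\begin{lemma}\label{lem:level}
\begin{enumerate}[$(1)$]
\item The function $y\mapsto\Lambda_\mu(\theta,y)$ is strictly increasing and tends to $+\infty$ as $y\to\infty$.
\item The map $L_\mu$ is one-to-one, and its image is
\[
\Omega_\mu=\{t+i\pi\theta:\ 0<\theta<M,\ t>\Lambda_\mu(\theta,0+)\}.
\]
\item Let $\nu$ be another such measure of mass $M$. Suppose that $L_\nu=L_\mu\circ\omega$, where $\omega:\C^+\to\C^+$ satisfies $\Im\omega(z)\geq\Im z$. Then $\Lambda_\nu(\theta,y)\geq\Lambda_\mu(\theta,y)$ for all $\theta$ and $y$.
\end{enumerate}
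\end{lemma}

\begin{proof}
The function $x_\theta$ is smooth by the implicit function theorem. Differentiating the identity $L_\mu(x_\theta(y)+iy)=\Lambda_\mu(\theta,y)+i\pi\theta$ gives $x_\theta'(y)+i=\partial_y\Lambda_\mu/G_\mu$. Taking imaginary parts, we get $\partial_y\Lambda_\mu=1/\Im(1/G_\mu)>0$. Moreover, $\Lambda_\mu(\theta,y)\geq M\log y$. This proves (1). Part (2) follows, because the curves $y\mapsto x_\theta(y)+iy$ partition $\C^+$.

For (3), let $z$ be the point with $\Im z=y$ and $\Im L_\nu(z)=\pi\theta$. Then $\Im L_\mu(\omega(z))=\pi\theta$, so that
\[
\Lambda_\nu(\theta,y)=\Lambda_\mu(\theta,\Im\omega(z))\geq\Lambda_\mu(\theta,y).\qedhere
\]
\end{proof}

For $p\in\Pn$ with zeros $a_1\geq\dots\geq a_n$, we write $L_p$, $\Lambda_p$, $\Omega_p$ for the objects attached to $\mu=\sum_j\delta_{a_j}$. Thus $e^{L_p}=p$. Let $c_k\in[a_{k+1},a_k]$, $1\leq k\leq n-1$, be the zeros of $p'$, and set
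\[
h_k(p)=\max_{[a_{k+1},a_k]}|p|=(-1)^kp(c_k).
\]

\begin{lemma}\label{lem:comb}
For $p\in\Pn$ we have
\begin{equation}\label{eq:comb}
\Omega_p=\{0<\Im\zeta<n\pi\}\setminus\bigcup_{k=1}^{n-1}\{t+ik\pi:\ t\leq\log h_k(p)\},
\end{equation}
where the $k$-th half line is empty if $h_k(p)=0$. In addition, $x_k(y)\to c_k$ as $y\downarrow0$ for $1\leq k\leq n-1$, and
\begin{equation}\label{eq:slope}
|p'(a_k)|=\lim_{y\downarrow0}\frac1y\exp\Lambda_p\big(k-\tfrac12,y\big),\qquad1\leq k\leq n.
\end{equation}
\end{lemma}

\begin{proof}
If $x\in\R$ is not a zero of $p$, then $\pi^{-1}\Im L_p(x+iy)$ tends, as $y\downarrow0$, to the number of zeros to the right of $x$. Let $a$ be a zero of multiplicity $r$, with $j$ zeros to its right, and let $j<\theta<j+r$. By the monotonicity in $x$, the point $z=x_\theta(y)+iy$ tends to $a$. Hence $\Lambda_p(\theta,0+)=-\infty$. Furthermore $r\arg(z-a)\to\pi(\theta-j)$, and therefore
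\[
\frac{|z-a|}{y}\longrightarrow\frac1{\sin(\pi(\theta-j)/r)}.
\]
For $\theta=k-\frac12$ we have $a=a_k$. Then $|p(z)|/y$ tends to $|p'(a)|$ if $r=1$, and to $0=|p'(a)|$ if $r>1$. This is \eqref{eq:slope}.

The only values of $\theta$ not yet covered are the integers $k$ with $a_k>a_{k+1}$. For $a_{k+1}<x<a_k$ we have
\[
\Im L_p(x+iy)=k\pi+y\,\frac{p'(x)}{p(x)}+O(y^2).
\]
On this interval $p'/p$ is positive to the left of $c_k$ and negative to the right of it. Thus $x_k(y)\to c_k$ and $\Lambda_p(k,0+)=\log h_k(p)$. Formula \eqref{eq:comb} now follows from Lemma \ref{lem:level}.
\end{proof}

We call an analytic map $\omega:\C^+\to\C^+$ \emph{normalized} if $\omega(iy)/(iy)\to1$ as $y\to\infty$. For $p,f\in\Pn$, we write $p\preceq f$ if $f=p\circ\omega$ on $\C^+$ for some normalized $\omega$.

\begin{prop}\label{prop:order}
For $p,f\in\Pn$, we have $p\preceq f$ if and only if $h_k(p)\leq h_k(f)$ for all $k$. In this case $\omega=L_p^{-1}\circ L_f$, so $\omega$ is unique and one-to-one. Moreover,
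\begin{equation}\label{eq:nev}
\omega(z)=z+m(p)-m(f)-\int_\R\frac{d\tau(t)}{z-t},
\end{equation}
where $\tau$ is a positive compactly supported measure of mass $(V(f)-V(p))/2$.
\end{prop}

\begin{proof}
Suppose that $f=p\circ\omega$ with $\omega$ normalized. Then $L_f-L_p\circ\omega$ is a constant in $2\pi i\mathbb Z$. Along the imaginary axis the imaginary parts of both terms tend to $n\pi/2$, so the constant is zero. Hence $\Omega_f\subset\Omega_p$, which by \eqref{eq:comb} means that $h_k(p)\leq h_k(f)$ for all $k$.

Conversely, if $\Omega_f\subset\Omega_p$, we may define $\omega=L_p^{-1}\circ L_f$, and then $f=p\circ\omega$. The function $\Phi_p=\exp(L_p/n)$ continues to a conformal map near infinity, real on the real axis, with
\[
\Phi_p(z)=z-m(p)-\frac{V(p)}{2z}+O(z^{-2}).
\]
The same holds for $\Phi_f$. The germ $\Phi_p^{-1}\circ\Phi_f$ maps the upper half of a neighborhood of infinity into $\C^+$. It agrees with $\omega$ there, because $\Phi_p$ is one-to-one on $\C^+$. Thus $\omega$ is real on the real axis near infinity, and
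\[
\omega(z)=z+m(p)-m(f)-\frac{V(f)-V(p)}{2z}+O(z^{-2}).
\]
In particular $\omega$ is normalized, and \eqref{eq:nev} is its Nevanlinna representation.
\end{proof}

The relation $\preceq$ is transitive and is unaffected by translating either polynomial. By \eqref{eq:nev}, $p\preceq f$ implies $V(p)\leq V(f)$, with equality only if $f$ is a translate of $p$.

\section{The additive case}

In this section we construct the subordination functions for $\boxplus_n$, and then study the behavior of the order $\preceq$ under convolution. A prime always denotes differentiation with respect to $z$.

\begin{lemma}\label{lem:loewner}
Let $f_s\in\Pn$, $0\leq s\leq1$, have continuously differentiable coefficients. Suppose that $A_s=-\partial_sf_s/f_s'$ belongs to $\N$ for every $s$. Then $f_0\preceq f_1$.
\end{lemma}

\begin{proof}
The function $A_s(z)$ is continuous on $[0,1]\times\C^+$ and analytic in $z$. The mass of $A_s$ is the coefficient of $z^{n-2}$ in $-\partial_sf_s/n$, so it is bounded by a constant $K$. Given $z\in\C^+$, consider the Loewner equation
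\begin{equation}\label{eq:loewner}
\frac{dw}{ds}=A_s(w),\qquad w(1)=z,
\end{equation}
for decreasing $s$. Since $\Im A_s\leq0$, the solution satisfies $\Im w(s)\geq\Im z$, and hence $|dw/ds|\leq K/\Im z$. It therefore exists on all of $[0,1]$. The map $\omega(z)=w(0)$ is analytic, takes values in $\C^+$, and satisfies $|\omega(z)-z|\leq K/\Im z$. In particular it is normalized. Finally,
\[
\frac d{ds}f_s(w(s))=(\partial_sf_s)(w(s))+f_s'(w(s))A_s(w(s))=0,
\]
which gives $f_1(z)=f_0(\omega(z))$.
\end{proof}

The following theorem is our main result.

\begin{thm}\label{thm:main}
Given $p,q\in\Pn$, there exist unique normalized maps $\omega_1,\omega_2:\C^+\to\C^+$ such that
\[
(p\boxplus_nq)(z)=p(\omega_1(z))=q(\omega_2(z)),\qquad z\in\C^+.
\]
The map $\omega_1$ has the following properties, and $\omega_2$ has the same properties with $p$ and $q$ exchanged.
\begin{enumerate}[$(1)$]
\item It is one-to-one, and there is a positive compactly supported measure $\tau_1$ of mass $V(q)/2$ such that
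\[
\omega_1(z)=z-m(q)-\int_\R\frac{d\tau_1(t)}{z-t}.
\]
\item Let $x_k(y)$ be the level curves associated with $p$. Then
\[
\omega_1(\C^+)=\C^+\setminus\bigcup_{k=1}^{n-1}\{x_k(y)+iy:\ 0<y\leq y_k\},
\]
where $y_k=0$ if $h_k(p\boxplus_nq)=h_k(p)$, and otherwise $y_k$ is the unique solution of $\Lambda_p(k,y_k)=\log h_k(p\boxplus_nq)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that $p\preceq p\boxplus_nq$. Translating $q$ translates the convolution, so for this purpose we may assume that $q$ is centered. Let $b_1,\dots,b_n$ be its zeros, and set
\[
q_s(z)=\prod_{j=1}^n(z-sb_j),\qquad F_s=p\boxplus_nq_s,\qquad0\leq s\leq1.
\]
For $s>0$ we calculate
\[
-\partial_sq_s(z)=\sum_{j=1}^n\frac{b_j\,q_s(z)}{z-sb_j}=\frac1s\big(zq_s'(z)-nq_s(z)\big),
\]
so that
\[
-\frac{\partial_sq_s(z)}{q_s'(z)}=\frac1s\Big(z-\frac{nq_s(z)}{q_s'(z)}\Big).
\]
This function has nonpositive imaginary part on $\C^+$ by \eqref{eq:laguerre}, and it vanishes at infinity because $\sum_jb_j=0$. Thus it belongs to $\N$. For $s=0$ we have $\partial_sq_s=0$.

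Since $\partial_sF_s=p\boxplus_n\partial_sq_s$, Lemma \ref{lem:transfer} shows that $-\partial_sF_s/F_s'\in\N$ for all $s$. As $F_0=p$ and $F_1=p\boxplus_nq$, Lemma \ref{lem:loewner} yields $p\preceq p\boxplus_nq$. By commutativity, $q\preceq p\boxplus_nq$ as well.

Uniqueness and (1) follow from Proposition \ref{prop:order} and the additivity of $m$ and $V$. For (2), note that $\omega_1(\C^+)=L_p^{-1}(\Omega_{p\boxplus_nq})$. By \eqref{eq:comb}, the set $\Omega_p\setminus\Omega_{p\boxplus_nq}$ is the union of the segments
\[
\{t+ik\pi:\ \log h_k(p)<t\leq\log h_k(p\boxplus_nq)\}.
\]
By Lemma \ref{lem:level}, their preimages under $L_p$ are the stated arcs.
\end{proof}

\begin{cor}\label{cor:termwise}
Let $p,q\in\Pn$ and $F=p\boxplus_nq$. Denote by $a_1\geq\dots\geq a_n$ and $\xi_1\geq\dots\geq\xi_n$ the zeros of $p$ and $F$. Then
\[
h_k(F)\geq\max\{h_k(p),h_k(q)\},\qquad1\leq k\leq n-1,
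\]
and
\[
\prod_{j\neq k}|\xi_k-\xi_j|\geq\prod_{j\neq k}|a_k-a_j|,\qquad1\leq k\leq n.
\]
\end{cor}

\begin{proof}
The first inequality follows from Theorem \ref{thm:main} and Proposition \ref{prop:order}. We have $L_F=L_p\circ\omega_1$ and $\Im\omega_1(z)\geq\Im z$, so Lemma \ref{lem:level} gives $\Lambda_F\geq\Lambda_p$. The second inequality now follows from \eqref{eq:slope}.
\end{proof}

Computing the resultant of $p$ and $p'$ in two ways gives
\begin{equation}\label{eq:disc}
n^n\prod_{k=1}^{n-1}h_k(p)=\prod_{k=1}^n|p'(a_k)|=\prod_{i<j}(a_i-a_j)^2.
\end{equation}
Thus the corollary says that each factor in either of these factorizations of the discriminant is nondecreasing under convolution.

\begin{example}
Let $p=z^2-a^2$ and $q=z^2-b^2$. Then $p\boxplus_2q=z^2-a^2-b^2$ and $\omega_1(z)=\sqrt{z^2-b^2}$. The image of $\omega_1$ is $\C^+$ with the segment from $0$ to $i|b|$ removed. In any degree, if $p=z^n$, then $\omega_1=q^{1/n}$.
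\end{example}

The next result explains why the Cauchy transform cannot be used in a fixed degree.

\begin{prop}\label{prop:nogo}
Let $p,q\in\Pn$, let $F=p\boxplus_nq$, and assume that $p$ has simple zeros. If $F'/F=(p'/p)\circ\omega$ on $\C^+$ for a normalized map $\omega$, then $q=(z-b)^n$ for some $b\in\R$.
\end{prop}

\begin{proof}
Let $Z$ be the finite set of zeros of $FF'$, and let $x\in\R\setminus Z$. As $z\to x$ in $\C^+$, the quantity $(p'/p)(\omega(z))$ tends to a nonzero real number. The function $p'/p$ vanishes at infinity and is not real at any point of $\C^+$. Hence every limit point of $\omega(z)$ is finite and real. By the Stieltjes inversion formula, the measure in the Nevanlinna representation of $\omega$ is carried by $Z$, and so $\omega$ is rational.

The rational function $p'/p$ has degree $n$, while $F'/F$ has degree at most $n$. Therefore $\omega$ has degree one. Being normalized and real on $\R$, it is a real translation. It follows that $F$ is a translate of $p$, and $V(q)=V(F)-V(p)=0$.
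\end{proof}

We now turn to the monotonicity of convolution with respect to $\preceq$. We need the classical parametrization of polynomials by their critical values, and include a proof for completeness. Let $\Pn^0$ be the set of centered polynomials in $\Pn$, and let $h=(h_1,\dots,h_{n-1})$.

\begin{lemma}[see \cite{Davis,EY}]\label{lem:davis}
The map $h:\Pn^0\to[0,\infty)^{n-1}$ is continuous, proper and one-to-one. It restricts to a diffeomorphism from the set of polynomials with simple zeros onto $(0,\infty)^{n-1}$.
\end{lemma}

\begin{proof}
Continuity is clear. Dilating the zeros by $t>0$ multiplies $h$ by $t^n$, and $h$ does not vanish on the compact set $\{V=1\}$. Hence $h$ is proper. If $h(p)=h(f)$, then $p\preceq f\preceq p$. Thus $V(p)=V(f)$, so $f$ is a translate of $p$, and $f=p$ because both are centered.

At a polynomial $p$ with simple zeros, the tangent vectors to $\Pn^0$ are the real polynomials $u$ of degree at most $n-2$. Since $p'(c_k)=0$, the differential of $h$ is
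\begin{equation}\label{eq:dh}
dh_k(u)=(-1)^ku(c_k),\qquad1\leq k\leq n-1.
\end{equation}
The points $c_k$ are distinct, so this differential is invertible. The polynomials with simple zeros are exactly those with $h\in(0,\infty)^{n-1}$. Their image is open, and it is closed in $(0,\infty)^{n-1}$ by properness. It is therefore all of $(0,\infty)^{n-1}$.
\end{proof}

\begin{thm}\label{thm:order}
Let $p,\widetilde p,q,\widetilde q\in\Pn$. If $p\preceq\widetilde p$ and $q\preceq\widetilde q$, then
\[
p\boxplus_nq\preceq\widetilde p\boxplus_n\widetilde q.
\]
\end{thm}

\begin{proof}
By transitivity and commutativity it suffices to treat the case $\widetilde q=q$. We may also assume that $p$ and $\widetilde p$ are centered. Fix $\epsilon>0$. By Lemma \ref{lem:davis}, there is a smooth path $f_s\in\Pn^0$, $0\leq s\leq1$, with
\[
h_k(f_s)=(1-s)h_k(p)+sh_k(\widetilde p)+\epsilon,\qquad1\leq k\leq n-1.
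\]
Let $c_k=c_k(s)$ be the critical points of $f_s$. They are simple, and $f_s''(c_k)$ has the sign $(-1)^{k+1}$. The polynomial $\partial_sf_s$ has degree at most $n-2$. By partial fractions and \eqref{eq:dh},
\begin{equation}\label{eq:field}
-\frac{\partial_sf_s(z)}{f_s'(z)}=\sum_{k=1}^{n-1}\frac{\kappa_k}{z-c_k},\qquad\kappa_k=\frac{h_k(\widetilde p)-h_k(p)}{|f_s''(c_k)|}\geq0.
\end{equation}
By Lemma \ref{lem:transfer}, the path $f_s\boxplus_nq$ satisfies the hypothesis of Lemma \ref{lem:loewner}. Hence $h_k(f_0\boxplus_nq)\leq h_k(f_1\boxplus_nq)$ for all $k$.

As $\epsilon\downarrow0$, we have $f_0\to p$ and $f_1\to\widetilde p$, because $h$ is continuous, proper and one-to-one on $\Pn^0$. The inequalities pass to the limit, and Proposition \ref{prop:order} completes the proof.
\end{proof}

\begin{rmk}
For centered polynomials, $p\preceq\widetilde p$ implies that the zeros of $\widetilde p$ majorize those of $p$. Indeed, by \eqref{eq:field} the zeros $\xi_1>\dots>\xi_n$ of $f_s$ satisfy
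\[
\frac d{ds}\sum_{i\leq k}\xi_i=\sum_{l=1}^{n-1}\kappa_l\sum_{i\leq k}\frac1{\xi_i-c_l}.
\]
For $l\geq k$ all terms of the inner sum are positive. For $l<k$ the inner sum equals $\sum_{i>k}(c_l-\xi_i)^{-1}\geq0$, because $f_s'(c_l)=0$. The converse implication fails. The vector $(2,-1,-1)$ majorizes $(1,0,-1)$, but $h_2$ vanishes for the first and is positive for the second.
\end{rmk}

For $t\geq0$, let
\[
H_t=\exp\Big(-\frac{tD^2}{2(n-1)}\Big)z^n
\]
be the Hermite polynomial with $V(H_t)=t$. The zeros of $H_t$ are $\sqrt t$ times those of $H_1$, which are real and simple, and $H_s\boxplus_nH_t=H_{s+t}$. For $p\in\Pn$ we define
\[
\eta_k(p)=\Big(\frac{h_k(p)}{h_k(H_1)}\Big)^{2/n},\qquad N_-(p)=\min_k\eta_k(p),\qquad N_+(p)=\max_k\eta_k(p).
\]

\begin{thm}\label{thm:epi}
For $p,q\in\Pn$ and $1\leq k\leq n-1$, we have
\[
N_-(p)+N_-(q)\leq\eta_k(p\boxplus_nq)\leq N_+(p)+N_+(q).
\]
Thus $N_-$ is superadditive and $N_+$ is subadditive. Equality holds on both sides when $p$ and $q$ are Hermite polynomials. Moreover, $N_-(p)\leq V(p)\leq N_+(p)$, and each of these two inequalities is strict unless $p$ is a translate of some $H_t$.
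\end{thm}

\begin{proof}
We have $\eta_k(H_t)=t$ for all $k$. Hence Proposition \ref{prop:order} gives
\[
H_{N_-(p)}\preceq p\preceq H_{N_+(p)},
\]
and the last assertion follows by comparing variances. The same relations hold for $q$. By Theorem \ref{thm:order},
\[
H_{N_-(p)+N_-(q)}\preceq p\boxplus_nq\preceq H_{N_+(p)+N_+(q)},
\]
which is the first assertion.
\end{proof}

\begin{rmk}
By \eqref{eq:disc}, the geometric mean of $\eta_1(p),\dots,\eta_{n-1}(p)$ is a constant multiple of the finite free entropy power $\prod_{i<j}|a_i-a_j|^{4/(n(n-1))}$, whose superadditivity is proved in \cite{GSS}. Theorem \ref{thm:epi} treats the two extreme means. We do not claim that it implies the inequality of \cite{GSS}.
\end{rmk}

\begin{example}
Let $T_r\in\Pn$ be the Chebyshev polynomial of the interval $[-2r,2r]$, for which $h_k(T_r)=2r^n$ for all $k$. Suppose that all critical values of $p$ have modulus at least $2r^n$, and all those of $q$ have modulus at least $2\rho^n$. Then $T_r\preceq p$ and $T_\rho\preceq q$, so
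\[
h_k(p\boxplus_nq)\geq h_k(T_r\boxplus_nT_\rho),\qquad1\leq k\leq n-1.
\]
Under these constraints, the Chebyshev pair therefore minimizes all the numbers $h_k$ of the convolution simultaneously. The same argument shows that it maximizes them under the reverse constraints.
\end{example}

\section{The multiplicative case}

For the multiplicative convolution it is convenient to reverse the order of the coefficients. Let $\Qn$ be the set of polynomials
\[
f(z)=\prod_{j=1}^n(1-a_jz),\qquad a_1,\dots,a_n>0.
\]
For polynomials $f=\sum_kf_kz^k$ and $g=\sum_kg_kz^k$ of degree at most $n$, we set
\[
(f*g)(z)=\sum_{k=0}^n(-1)^k\binom nk^{-1}f_kg_kz^k.
\]
If $f(z)=z^np(1/z)$ and $g(z)=z^nq(1/z)$, then $(f*g)(z)=z^n(p\boxtimes_nq)(1/z)$; see \cite{MSS}. The definition gives
\[
f*(1-bz)^n=f(bz),\qquad f*(zg')=z(f*g)'.
\]

We use Szeg\H{o}'s composition theorem \cite{Szego}, \cite[Theorem 16.1]{Marden}, in the following form: if $f\in\Qn$ and $g$ has degree at most $n$ and no zeros in $\C^+$, then $f*g$ has no zeros in $\C^+$. The case $\deg g<n$ follows by approximation as in Section 2, since no coefficient of $f$ vanishes. In particular, for $f,g\in\Qn$ the polynomial $f*g$ has real zeros and strictly alternating coefficients, so that $f*g\in\Qn$.

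\begin{thm}\label{thm:mult}
Let $f,g\in\Qn$, where $g(z)=\prod_j(1-b_jz)$, and let $m=\frac1n\sum_jb_j$. There exists a unique analytic map $\omega:\C\setminus[0,\infty)\to\C\setminus[0,\infty)$ with $\omega(0-)=0$ such that
\[
(f*g)(z)=f(\omega(z)).
\]
This map is one-to-one and satisfies $\omega(\bar z)=\overline{\omega(z)}$, $\lim_{x\uparrow0}\omega(x)/x=m$, and
\[
\arg z\leq\arg\omega(z)<\pi,\qquad z\in\C^+.
\]
\end{thm}

\begin{proof}
For $0\leq s\leq1$, set
\[
\beta_j=\beta_j(s)=m+s(b_j-m)>0,\qquad g_s(z)=\prod_j(1-\beta_jz),\qquad F_s=f*g_s.
\]
Then $F_0(z)=f(mz)$ and $F_1=f*g$. Let $S(z)=\sum_j\beta_j/(1-\beta_jz)$, so that $\sum_j(1-\beta_jz)^{-1}=n+zS(z)$. For $s>0$ we have $b_j-m=(\beta_j-m)/s$, and hence
\[
zg_s'=-zg_sS,\qquad\partial_sg_s=-\frac{zg_s}{s}\big(S-m(n+zS)\big).
\]
Therefore
\[
\frac{\partial_sg_s(z)}{zg_s'(z)}=\frac1s\Big(1-m\Big(z+\frac n{S(z)}\Big)\Big).
\]
Now $-S(z)/n=\frac1n\sum_j(z-\beta_j^{-1})^{-1}$. By \eqref{eq:laguerre}, the last displayed function has nonnegative imaginary part on $\C^+$. For $s=0$ we have $\partial_sg_s=0$.

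It follows that, for $\Im\tau<0$, the polynomial $\partial_sg_s-\tau zg_s'$ has no zeros in $\C^+$. By Szeg\H{o}'s theorem the same is true of $\partial_sF_s-\tau zF_s'$. Thus the real rational function
\[
B_s(z)=\frac{\partial_sF_s(z)}{zF_s'(z)}
\]
satisfies $\Im B_s\geq0$ on $\C^+$. The coefficients of $1$ and $z$ in $g_s$ do not depend on $s$, so $B_s(0)=0$. The zeros of $F_s'$ lie in a compact interval $I\subset(0,\infty)$ independent of $s$, and $\deg\partial_sF_s\leq n=\deg(zF_s')$. Consequently $B_s(z)$ is jointly continuous on $[0,1]\times(\C\setminus I)$, and it is uniformly bounded outside any neighborhood of $I$.

Given $z\in\C\setminus[0,\infty)$, we solve
\begin{equation}\label{eq:multloewner}
\frac{dw}{ds}=-wB_s(w),\qquad w(1)=z,
\end{equation}
for decreasing $s$. If $z<0$, the solution is real and $\log|w|$ has bounded derivative, so it exists on $[0,1]$ and stays negative. If $z\in\C^+$, the solution cannot meet the negative axis, by uniqueness of solutions. Since $\Im B_s\geq0$, its argument does not decrease as $s$ decreases. It therefore stays in the sector $\{\arg z\leq\arg w<\pi\}$, on which $B_s$ is uniformly bounded. Again $\log w$ has bounded derivative, and the solution exists on $[0,1]$. The lower half plane is handled by symmetry.

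Set $\omega(z)=mw(0)$. This map is analytic, one-to-one and symmetric, and it satisfies the stated inequality for the argument. Since $B_s$ is analytic near $0$ and $B_s(0)=0$, we have $\omega(x)/x\to m$ as $x\uparrow0$. By \eqref{eq:multloewner}, the quantity $F_s(w(s))$ does not depend on $s$, which gives $(f*g)(z)=F_0(w(0))=f(\omega(z))$. Finally, $f'(0)\neq0$, so this identity and the condition $\omega(0-)=0$ determine $\omega$ on an interval $(-\delta,0)$, and hence everywhere.
\end{proof}

For $f\in\Qn$, we again write $h_k(f)$ for the maximum of $|f|$ between the $k$-th and the $(k+1)$-st largest zeros of $f$.

\begin{cor}
For $f,g\in\Qn$ and $1\leq k\leq n-1$, we have
\[
h_k(f*g)\geq\max\{h_k(f),h_k(g)\}.
\]
\end{cor}

\begin{proof}
Let $\log f$ be the branch on $\C\setminus[0,\infty)$ which is real on the negative axis, and let $r\in\Pn$ be the monic polynomial with the same zeros as $f$. On $\C^+$ we have
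\[
\log f=L_r+\log(a_1\cdots a_n)-in\pi.
\]
By \eqref{eq:comb}, $\log f$ maps $\C^+$ onto the strip $\{-n\pi<\Im\zeta<0\}$ with the half lines $\{t+i(k-n)\pi:t\leq\log h_k(f)\}$ removed. The same description applies to $f*g$. The functions $\log(f*g)$ and $(\log f)\circ\omega$ agree on the negative axis, and hence everywhere. As $\omega(\C^+)\subset\C^+$, the domain belonging to $f*g$ is contained in the one belonging to $f$. This gives $h_k(f*g)\geq h_k(f)$, and the other inequality follows by symmetry.
\end{proof}

\section{The case of free convolution}

In this section $\mu$ and $\nu$ are compactly supported probability measures on $\R$. We define
\[
U_\mu(\theta)=\Lambda_\mu(\theta,0+)\in[-\infty,\infty),\qquad0<\theta<1.
\]
This is the logarithmic potential of $\mu$ as a function of the quantile. Indeed, suppose that the potential $z\mapsto\int\log|z-t|\,d\mu(t)$ is finite and continuous on $\C$, and that $x$ is the only point with $\mu((x,\infty))=\theta$. Then $x_\theta(y)\to x$ as $y\downarrow0$, and $U_\mu(\theta)=\int\log|x-t|\,d\mu(t)$.

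\begin{lemma}\label{lem:energy}
We have
\[
\int_0^1U_\mu(\theta)\,d\theta=\iint\log|t-t'|\,d\mu(t)\,d\mu(t').
\]
\end{lemma}

\begin{proof}
Fix $y>0$, and let $P_y(x)=y/(\pi(x^2+y^2))$ be the Poisson kernel. The substitution $\theta=\pi^{-1}\Im L_\mu(x+iy)$, for which $d\theta/dx=-(P_y*\mu)(x)$, gives
\begin{align*}
\int_0^1\Lambda_\mu(\theta,y)\,d\theta&=\iiint\log|x+iy-t|\,P_y(x-t')\,dx\,d\mu(t)\,d\mu(t')\\
&=\iint\log|t'-t+2iy|\,d\mu(t)\,d\mu(t').
\end{align*}
The assertion follows by monotone convergence as $y\downarrow0$.
\end{proof}

\begin{thm}\label{thm:free}
There exists a unique analytic map $\omega:\C^+\to\C^+$ such that
\[
\int_\R\log(z-t)\,d(\mu\boxplus\nu)(t)=\int_\R\log(\omega(z)-t)\,d\mu(t),\qquad z\in\C^+.
\]
It is one-to-one and satisfies $\Im\omega(z)\geq\Im z$. Consequently,
\[
U_{\mu\boxplus\nu}(\theta)\geq\max\{U_\mu(\theta),U_\nu(\theta)\},\qquad0<\theta<1.
\]
\end{thm}

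\begin{proof}
Choose $p_n,q_n\in\Pn$ whose zeros are uniformly bounded and whose normalized zero counting measures converge weakly to $\mu$ and $\nu$. The zeros of $F_n=p_n\boxplus_nq_n$ are uniformly bounded as well, and their normalized counting measures converge weakly to $\mu\boxplus\nu$ by \cite[Corollary 5.5]{AP}. Hence
\[
\frac1nL_{p_n}\to L_\mu,\qquad\frac1nL_{F_n}\to L_{\mu\boxplus\nu},
\]
uniformly on compact subsets of $\C^+$.

By Theorem \ref{thm:main} and Proposition \ref{prop:order}, we have $L_{F_n}=L_{p_n}\circ\omega^{(n)}$, where
\[
\Im\omega^{(n)}(z)\geq\Im z,\qquad|\omega^{(n)}(z)-z+m(q_n)|\leq\frac{V(q_n)}{2\Im z}.
\]
By Montel's theorem, a subsequence converges locally uniformly to an analytic map $\omega$ with $\Im\omega(z)\geq\Im z$. In the limit, $L_{\mu\boxplus\nu}=L_\mu\circ\omega$. Since $L_\mu$ and $L_{\mu\boxplus\nu}$ are one-to-one, $\omega$ is unique and one-to-one. Part (3) of Lemma \ref{lem:level} gives $U_{\mu\boxplus\nu}\geq U_\mu$, and the inequality for $\nu$ follows by symmetry.
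\end{proof}

\begin{rmk}
Up to an additive constant, the integral in Lemma \ref{lem:energy} is Voiculescu's free entropy \cite{V93}. Its monotonicity under free convolution is thus the integrated form of the inequality in Theorem \ref{thm:free}.
\end{rmk}

\begin{rmk}
Let $m$ and $\sigma^2$ be the mean and the variance of $\nu$. Expanding at infinity, we find that the map of Theorem \ref{thm:free} is $z-m-\sigma^2/(2z)+O(z^{-2})$. The subordination function of Voiculescu and Biane is $z-m-\sigma^2/z+O(z^{-2})$. The two maps are therefore different unless $\nu$ is a point mass. By Theorem \ref{thm:main} and Proposition \ref{prop:nogo}, it is the former which has an exact counterpart in every degree.
\end{rmk}

\end{document}
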